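\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\iHom}{\underline{\Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\nis}{{\rm Nis}}
\newcommand{\Ltr}{\Lambda_{tr}}
\newcommand{\DMe}{\mathbf{RigDM}^{\rm eff}}
\newcommand{\DM}{\mathbf{RigDM}}
\newcommand{\bb}{\mathbb}
\newcommand{\cc}{\mathcal}
\newcommand{\ff}{\mathfrak}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
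\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy

\title{Cancellation theorem for integral motives of rigid analytic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motives of rigid analytic varieties were introduced by Ayoub. We prove that the
Tate twist is fully faithful on his category $\DMe(S,\Lambda)$ of effective
Nisnevich motives with transfers. The non-archimedean ground field, the smooth
base $S$ and the coefficient ring $\Lambda$ are arbitrary. In particular,
effective motives form a full subcategory of all motives with integral
coefficients over $\bb Q_p$, $\bb C_p$ and $\bb F_p((t))$.

The theorem is reduced to a statement on Nisnevich cohomology with coefficients
in finite correspondences. Voevodsky's inverse morphism is defined on this
cohomology by means of a vanishing theorem for sheaves on $X\times\bb P^1$ whose
sections have quasi-finite support over $X$. Resolution of singularities,
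alterations and strict homotopy invariance are not used.
\end{abstract}

\maketitle

\section{Introduction}

Ayoub's theory of rigid analytic motives~\cite{Ay} carries Voevodsky's
construction over to analytic varieties over a non-archimedean field $K$. The
role of the affine line is played by the closed unit disc $\bb B^1$. Let $S$ be a
smooth rigid variety over $K$ and $\Lambda$ a commutative ring. Every smooth
$S$-variety $Y$ defines a Nisnevich sheaf with transfers
$\Ltr(Y)=\Cor_S(-,Y)$, whose sections are the finite correspondences to $Y$. The
category $\DMe(S,\Lambda)$ of \emph{effective motives} is obtained from the
derived category of Nisnevich sheaves with transfers by contracting $\bb B^1$,
and the motive $M(Y)$ is the image of $\Ltr(Y)$. The definitions are recalled in
Section~\ref{s:prelim}.

Write $P$ for the analytic projective line and $e\colon P\to P$ for the constant
map with value $\infty$. The idempotent correspondence
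\[
 \delta=\id_P-e
\]
cuts out the Lefschetz motive $\bb L=\Lambda(1)[2]$ in $M(S\times P)$. The
category $\DM(S,\Lambda)$ of all motives is the category of $\bb L$-spectra. The
\emph{cancellation problem} asks whether tensoring with $\bb L$ is fully
faithful, so that morphisms between effective motives do not change when $\bb L$
is inverted.

For algebraic varieties over a perfect field the answer is positive, with
integral coefficients, by a theorem of Voevodsky~\cite{Vo}. Ayoub
\cite[\S2.5]{Ay} obtained the rigid analytic analog over the ground field under
the hypotheses of his generation theorems, which require rational coefficients
or equal characteristic zero. Scholze \cite[Theorem~7.1]{Sch} proved cancellation
over every base for Berkovich motives, which are defined with the much finer
arc-topology. In that topology the torsion case is immediate and the essential
case is the rational one; for torsion coefficients in the \'etale topology see
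the rigidity theorem of Bambozzi and Vezzani~\cite{BV}. There is no such
reduction for the Nisnevich topology. As far as we know, the problem has been open
for $\Lambda=\bb Z$ over every field of positive residue characteristic.

The main result of this paper solves it.

\begin{theorema}[Cancellation]
Let $K$ be a non-archimedean field, $S$ a smooth rigid variety over $K$ and
$\Lambda$ a commutative ring. For all $M,N\in\DMe(S,\Lambda)$ the map
\[
 \Hom(M,N)\to\Hom(M\otimes\bb L,N\otimes\bb L),\qquad a\mapsto a\otimes\id_{\bb L},
\]
is bijective.
\end{theorema}

To state its first consequence, let $\Delta^\bullet$ be the cosimplicial affinoid
variety with
$\cc O(\Delta^n)=K\langle t_0,\dots,t_n\rangle/(t_0+\dots+t_n-1)$. For
quasi-compact smooth $S$-varieties $X,Y$ put
\[
 C(X,Y)=\bigl|R\Gamma_\nis(X\times\Delta^\bullet,\Ltr(Y))\bigr|,
\]
where $|-|$ is the geometric realization (the direct sum total complex).

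\begin{theoremb}
Under the same hypotheses the functor
$\Sigma^\infty\colon\DMe(S,\Lambda)\to\DM(S,\Lambda)$ is fully faithful. For
quasi-compact smooth $S$-varieties $X,Y$ and $i\in\bb Z$,
\[
 \Hom_{\DM(S,\Lambda)}(\Sigma^\infty M(X),\Sigma^\infty M(Y)[i])\cong H^iC(X,Y).
\]
\end{theoremb}

Both theorems are deduced from a statement on the complexes $C(X,Y)$. Composing
with $\delta$ on the source and on the target gives two commuting idempotents of
$C(X\times P,Y\times P)$. Let $C(X\wedge P,Y\wedge P)$ be the direct summand cut
out by their product.

\begin{theoremc}
For quasi-compact smooth $S$-varieties $X,Y$ the exterior product
\[
 -\boxtimes\delta\colon C(X,Y)\to C(X\wedge P,Y\wedge P)
\]
is a quasi-isomorphism.
\end{theoremc}

The plan of the proof is Voevodsky's~\cite{Vo}. A left inverse is obtained by
intersecting a correspondence with the graph of a map of large degree, and
swapping two factors shows that it is also a right inverse. As in the work of
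Suslin \cite[\S4]{Su} and of Ananyevskiy, Garkusha and Panin \cite[\S\S6--7]{AGP},
the inverse is defined on a family of subpresheaves which exhaust all
correspondences.

In those papers the inverse is applied only to globally defined correspondences.
One passes from these to morphisms of motives by the strict homotopy invariance
theorem. This step is not available in rigid geometry, where the Suslin complex
$\Cor_S(X\times\Delta^\bullet,Y)$ can fail to compute morphisms of motives even
when $X$ is a point (Remark~\ref{r:annulus}). We therefore define the inverse on
Nisnevich cohomology itself. The intersection of a locally defined correspondence
with a graph is quasi-finite over $X$, but is not finite in general, and so it
cannot be pushed forward. The following theorem removes this obstacle. It is
proved in Appendix~\ref{s:D}.

\begin{theoremd}
Let $X$ be a quasi-compact rigid variety, $\pi\colon X\times P\to X$ the
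projection and $F$ an abelian sheaf on the small Nisnevich site of $X\times P$.
Suppose that every section of $F$ over a quasi-compact \'etale $U\to X\times P$
vanishes outside a closed subvariety of $U$ which is flat and quasi-finite over
$X$. Then $R^i\pi_*F=0$ for all $i>0$.
\end{theoremd}

The following conventions are used throughout.
\begin{itemize}
\item $K$ is complete for a non-trivial non-archimedean absolute value,
 $\cc O_K$ is its valuation ring and $\bb C_K$ is the completion of an algebraic
 closure. Neither $K$ nor its residue field is assumed to be perfect.
\item A \emph{variety} is a separated rigid analytic space over $K$, not
 necessarily reduced. Unadorned products are taken over $K$, and $\bb A^n$ is the
 analytic affine space. Closed subvarieties and closed subsets of varieties are
 Zariski closed.
\item A morphism of quasi-compact varieties is \emph{quasi-finite} if its fibers
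 have dimension $\leq0$, that is, if it has finite fibers on $\bb C_K$-points.
\item $Sm/S$ is the category of smooth $S$-varieties. The categories of motives
 over $S$ are the products of those over its connected components, so we assume
 that $S$ is connected.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

This section fixes the definitions and lists the standard facts that are needed.
We begin with the topology.

A \emph{model} of a quasi-compact variety $Z$ is a quasi-compact flat formal
$\cc O_K$-scheme $\ff Z$, topologically of finite presentation, with generic fiber
$\ff Z_\eta=Z$. Its special fiber $\ff Z_s$ is a scheme of finite type over the
residue field, of dimension $\dim Z$. By Raynaud's theorem~\cite{BL1} the models
of $Z$ form a cofiltered system, and the admissible blow-ups of any one of them
are cofinal. \'Etale $\ff Z_s$-schemes lift uniquely to \'etale formal
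$\ff Z$-schemes.

\begin{definition}[see {\cite[\S1.2]{Ay}, \cite[\S1.4]{AGV}}]
A family of \'etale morphisms to a quasi-compact variety $Z$ is a \emph{Nisnevich
covering} if it is refined by $(\ff V_{j,\eta}\to Z)_j$, where the $\ff V_j$ are
\'etale over a model $\ff Z$ and $(\ff V_{j,s}\to\ff Z_s)_j$ is a Nisnevich
covering of schemes. For a general variety one imposes this condition over every
quasi-compact open. The small site $Z_\nis$ of a quasi-compact $Z$ consists of the
quasi-compact \'etale $Z$-varieties.
\end{definition}

All cohomology groups are Nisnevich cohomology groups. A sheaf $F$ on $Z_\nis$
gives a Nisnevich sheaf $F_{\ff Z}$ on $\ff Z_s$ by the rule
$F_{\ff Z}(\ff V_s)=F(\ff V_\eta)$. The next lemma is well known. A proof is
recalled in Appendix~\ref{s:models}.

\begin{lemma}\label{l:models}
For every abelian sheaf $F$ on $Z_\nis$ the natural map
\[
 \colim_{\ff Z}H^i(\ff Z_s,F_{\ff Z})\to H^i(Z,F)
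\]
is an isomorphism. Consequently $H^i(Z,-)$ commutes with filtered colimits and
vanishes for $i>\dim Z$.
\end{lemma}

A \emph{cycle} on a smooth variety is a locally finite $\Lambda$-linear
combination of irreducible closed subsets. We write $|z|$ for the support of a
cycle $z$. Smooth affinoid algebras are regular and contain a field, so the
intersection theory of \cite[Chapter~V]{Se} applies to them. If $f\colon V'\to V$
is a morphism of smooth varieties, $z$ has codimension $c$ and $f^{-1}|z|$ has
codimension $\geq c$, then the Tor formula defines a cycle $f^*z$ supported in
$f^{-1}|z|$. One has $g^*f^*z=(fg)^*z$ whenever the codimension condition holds
for both $f$ and $fg$. Pullbacks are compatible with the exterior product
$z\boxtimes z'$ over $K$, and so are pushforwards along morphisms which are finite
on the support.

Closed subvarieties descend along quasi-compact \'etale surjections, and so does
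finiteness of a morphism \cite[\S4.2]{Co}. Hence cycles satisfy \'etale descent:
one descends the union of the components with a given multiplicity.

\begin{definition}[see {\cite[Chapter~2]{Ay}}]
For $X,Y\in Sm/S$, a \emph{finite correspondence} from $X$ to $Y$ is a cycle on
$X\times_SY$ whose support is finite over $X$ and whose components map onto
connected components of $X$. These cycles form the module $\Cor_S(X,Y)$.
\end{definition}

Finite correspondences are the morphisms of a symmetric monoidal additive
category. Composition with a morphism $X'\to X$ is pullback of cycles, and
composition with a morphism $Y\to Y'$ is pushforward. Let $\mathbf D$ be the
derived category of Nisnevich sheaves of $\Lambda$-modules with transfers on
$Sm/S$. We use two facts from the construction of motives in
\cite[Chapter~2]{Ay}.
\begin{itemize}
\item[(M1)] $\Ltr(X)=\Cor_S(-,X)$ is a sheaf, and
 $\Hom_{\mathbf D}(\Ltr(X),F[i])=H^i(X,F)$ for all $F\in\mathbf D$. In particular,
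 $\Ltr(-)$ has Mayer--Vietoris sequences for admissible open coverings.
\item[(M2)] $\mathbf D$ is closed symmetric monoidal, and
 $\Ltr(X)\otimes\Ltr(Y)=\Ltr(X\times_SY)$.
\end{itemize}
By (M1) and Lemma~\ref{l:models}, the $\Ltr(X)$ with $X$ quasi-compact are compact
generators of $\mathbf D$.

\begin{definition}
$\DMe(S,\Lambda)$ is the quotient of $\mathbf D$ by the localizing subcategory
generated by the cones of the maps $\Ltr(X\times\bb B^1)\to\Ltr(X)$.
\end{definition}

It suffices to take $X$ quasi-compact here. The subcategory is thus a tensor ideal
generated by compact objects. So $\DMe(S,\Lambda)$ is symmetric monoidal, and the
$M(X)$ with $X$ quasi-compact are compact generators of it.

We regard $R\Gamma$ as a functor from pairs, consisting of a variety and a sheaf
on its small site, to the derived $\infty$-category of $\Lambda$. All diagrams of
complexes below come from commutative diagrams of such pairs. Put
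\[
 \sigma=-\boxtimes\delta\colon C(X,Y)\to C(X\times P,Y\times P).
\]
This is the map induced by the maps of sheaves
$\Cor_S(V,Y)\to\Cor_S(V\times P,Y\times P)$, $z\mapsto z\boxtimes\delta$.

\begin{lemma}\label{l:hom}
For quasi-compact $X,Y\in Sm/S$ there are natural isomorphisms
$H^iC(X,Y)\cong\Hom(M(X),M(Y)[i])$. They identify $\sigma$ with
$a\mapsto a\otimes\delta$.
\end{lemma}

\begin{proof}
For $F\in\mathbf D$ and a smooth variety $V$ write
$F^V=R\iHom(\Ltr(S\times V),F)$, and put $LF=|F^{\Delta^\bullet}|$. The variety
$\Delta^n\cong\bb B^n$ is contracted to a point by a $\bb B^1$-homotopy. Hence
$F\to F^{\Delta^n}$, and therefore also $F\to LF$, becomes invertible in
$\DMe(S,\Lambda)$. By compactness,
\begin{equation}\label{e:sing}
 R\Gamma(X,LF)=|R\Gamma(X\times\Delta^\bullet,F)|
\end{equation}
for quasi-compact $X$. The right hand side is $\bb B^1$-invariant in $X$ by the
usual decomposition of a prism into simplices \cite[Lemma~2.18]{MVW}. That argument
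applies because it involves only polynomial maps with integer coefficients. Thus
$LF$ is the $\bb B^1$-localization of $F$, which gives the first assertion.

Formula \eqref{e:sing} for $X$ and $X\times P$ shows that $L(F^P)=(LF)^P$. Let
$\eta\colon\Ltr(Y)\to\Ltr(Y\times P)^P$ be the map adjoint to
$\id_Y\boxtimes\delta$. By the Yoneda lemma it is the map
$z\mapsto z\boxtimes\delta$ to the underived internal Hom, followed by the
canonical map to the derived one. So $\sigma=R\Gamma(X,L\eta)$. On the other hand,
$L\eta$ is the morphism $M(Y)\to\iHom(M(S\times P),M(Y\times P))$ adjoint to
$\id\otimes\delta$ in $\DMe(S,\Lambda)$. Composition with it takes $a$ to the
adjoint of $a\otimes\delta$.
\end{proof}

\begin{remark}\label{r:annulus}
The higher cohomology in the definition of $C(X,Y)$ cannot be dropped. Let $S$ be
a point, $\Lambda=\bb Z$ and $c\in K$ with $0<|c|<1$. Consider the annulus
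$A=\{|c|\leq|t|\leq1\}$ and the circle $A_0=\{|t|=|c|\}$. The covering of $\bb B^1$
by $A$ and $\{|t|\leq|c|\}$ shows that $M(A_0)\to M(A)$ is invertible. To a
zero-cycle on $A$ attach the absolute value of the norm of $t/c$ along it. This is
invariant under $\bb B^1$-homotopies, since units on $\bb B^1$ have constant
absolute value. It is trivial on $A_0$ and non-trivial on $A$. Hence
$\Cor_S(\Delta^\bullet,A_0)\to\Cor_S(\Delta^\bullet,A)$ is not surjective on $H_0$.
\end{remark}

\section{Theorem A and Theorem B}

In this section Theorem~C is taken for granted. It is proved in
Section~\ref{s:C}.

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{l:hom} and Theorem~C the assertion holds for $M=M(X)$ and
$N=M(Y)[i]$, where $X$ and $Y$ are quasi-compact. Fix such an $X$. Both $M(X)$ and
$M(X)\otimes\bb L$ are compact, the latter being a summand of $M(X\times P)$. Hence
the objects $N$ such that the assertion holds for all pairs $(M(X),N[i])$ form a
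localizing subcategory. It contains the generators, so it contains every $N$.

Now fix $N$. The objects $M$ such that the assertion holds for all pairs $(M,N[i])$
also form a localizing subcategory, and we have just seen that it contains the
generators.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Theorem~A the maps
\[
 N\otimes\bb L^{\otimes n}\to\iHom(\bb L,N\otimes\bb L^{\otimes(n+1)}),\qquad n\geq0,
\]
are invertible for every effective motive $N$. A levelwise fibrant replacement of
the suspension spectrum of $N$ is therefore an $\Omega$-spectrum. So the unit
$N\to\Omega^\infty\Sigma^\infty N$ is invertible, and $\Sigma^\infty$ is fully
faithful. The formula for morphisms follows from Lemma~\ref{l:hom}.
\end{proof}

\section{Useful lemmas}

Two geometric lemmas are proved here. The first supplies the graphs with which
correspondences will be intersected. Let $\cc M$ be the set of monic polynomials
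over $K$ of degree at least two, regarded as endomorphisms of $P$.

\begin{lemma}\label{l:generic}
For $j=1,\dots,m$ let $g_j\colon Z_j\to X_j$ and $t_j,u_j\colon Z_j\to P$ be
morphisms of quasi-compact varieties. Suppose that each
$(g_j,t_j)\colon Z_j\to X_j\times P$ is quasi-finite. Then there is
$\theta\in\cc M$ such that, for every $j$, the closed subvariety
$\{u_j=\theta\circ t_j\}$ of $Z_j$ is quasi-finite over $X_j$.
\end{lemma}

\begin{proof}
Taking disjoint unions, we may assume $m=1$ and drop the index. Choose $N\geq2$
with $N>\dim Z$. The polynomials
\[
 \theta_\lambda(t)=t^N+\lambda_{N-1}t^{N-1}+\dots+\lambda_0,\qquad\lambda\in\bb B^N,
\]
define a morphism $P\times\bb B^N\to P$. Consider the closed subvariety
\[
 W=\{(z,\lambda)\mid u(z)=\theta_\lambda(t(z))\}\subset Z\times\bb B^N .
\]
Let $B\subset W$ be the set of points at which the fiber of $W\to X\times\bb B^N$
has positive dimension. It is closed, because the relative dimension is upper
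semicontinuous for the Zariski topology \cite[Th\'eor\`eme~4.9]{Du}. We have to
find a $K$-point of $\bb B^N$ over which $B$ is empty.

We claim that $B\to Z$ is quasi-finite. Let $z$ be a $\bb C_K$-point of $Z$ and
$x=g(z)$. The fiber $Z_x$ is quasi-compact and $t$ is quasi-finite on it. So it has
dimension at most one and finitely many irreducible components. If
$(z,\lambda)\in B$, then $u=\theta_\lambda\circ t$ on a one-dimensional component
of $Z_x$. The function $t$ takes infinitely many values on that component, so the
component determines $\theta_\lambda$. There are thus finitely many such $\lambda$,
as claimed. It follows that $\dim B\leq\dim Z<N$.

The set $B$ has finitely many irreducible components and $\cc O_K$ is infinite.
Choose $c_0\in\cc O_K$ such that $\lambda_0-c_0$ vanishes identically on none of
them. Then $B\cap\{\lambda_0=c_0\}$ is empty or has smaller dimension than $B$.
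Continue in the same way with $\lambda_1,\dots,\lambda_{N-1}$. After $N$ steps the
intersection is empty, and $\theta=\theta_{(c_0,\dots,c_{N-1})}$ is the required
polynomial.
\end{proof}

The second lemma concerns schemes and will be applied to special fibers of models.
An ideal is called \emph{locally principal} if it is locally generated by one
element, which may be a zero divisor.

\begin{lemma}\label{l:closure}
Let $T$ be a noetherian scheme, $Q$ a proper $T$-scheme, $E$ a quasi-finite
$T$-scheme and $E\to Q$ a $T$-morphism. There are finitely many coherent ideals on
$T$ with the following property. If $T'$ is a noetherian $T$-scheme on which they
generate locally principal ideals, then the image of $E\times_TT'$ lies in a closed
subscheme of $Q\times_TT'$ which is finite over $T'$.
\end{lemma}

\begin{proof}
Images are understood set-theoretically. By noetherian induction we may assume
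that the lemma holds over every proper closed subscheme $B\subset T$. Ideals on $B$
are replaced by their preimages in $\cc O_T$, and a scheme finite over
$B\times_TT'$ is finite over $T'$. Taking the union over the reduced irreducible
components, we may therefore assume that $T$ is integral.

The image of the generic fiber of $E$ is a finite set of closed points of the
generic fiber of $Q$. Let $C_0\subset Q$ be its reduced closure. By the flattening
theorem \cite[I, 5.2.2]{RG} there is a non-zero ideal $I$ such that the strict
transform $C_1\subset Q\times_TT_1$ of $C_0$ is flat over the blow-up $T_1$ of $I$.
As $C_1$ is proper, flat and generically finite over the integral scheme $T_1$, it
is finite over $T_1$. Choose a proper closed subscheme $B\subset T$ which contains
$V(I)$ and the images of those components of $E$ that do not dominate $T$. Over
$T\setminus B$ the image of $E$ lies in $C_0$.

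We show that $I$ and the ideals attached to $B$ have the required property. Let
$T'$ be as in the statement, and let $T''\subset T'$ be the reduced closure of the
preimage of $T\setminus B$. The ideal $I\cc O_{T''}$ is locally principal, and it
is the unit ideal on a dense open subset of the reduced scheme $T''$. So it is
invertible, and $T''\to T$ factors through $T_1$. The closed subscheme
$C_1\times_{T_1}T''$ of $Q\times_TT'$ is finite over $T'$. It contains the part of
the image of $E\times_TT'$ which lies over $T\setminus B$. The part which lies over
$B$ is covered by the inductive hypothesis.
\end{proof}

\section{Homotopies for swapping the factors of $P\times P$}

This is the only place, apart from Lemma~\ref{l:hom}, where homotopies are used.
The argument is the usual one for Thom spaces.

\begin{proposition}\label{p:swap}
There is an automorphism $\varepsilon$ of $\bb L$ with $\varepsilon^2=\id$ such that
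the symmetry of $\bb L\otimes\bb L$ equals $\id\otimes\varepsilon$.
\end{proposition}

\begin{proof}
All varieties in this proof are base changed to $S$. Put
$T_n=\Ltr(\bb A^n)/\Ltr(\bb A^n\setminus0)$. By Mayer--Vietoris,
$T_1\cong\Ltr(P)/\Ltr(P\setminus0)$. Scaling the coordinate $1/t$ by $s\in\bb B^1$
contracts $P\setminus0$ to $\infty$. Hence $T_1\cong\bb L$ in $\DMe(S,\Lambda)$.

By (M2) and Mayer--Vietoris, $T_1\otimes T_1\cong T_2$, and the symmetry is induced
by the exchange of coordinates on $\bb A^2$. The group $GL_2(\bb Z)$ acts on the
sheaf $T_2$. The families
\[
 \begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
 \begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad s\in\bb B^1,
\]
preserve $\bb A^2\setminus0$ and join the identity to the generators of
$SL_2(\bb Z)$. So $SL_2(\bb Z)$ acts trivially on $T_2$ in $\DMe(S,\Lambda)$, and
the exchange of coordinates acts in the same way as $(x,y)\mapsto(x,-y)$. Take for
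$\varepsilon$ the automorphism of $T_1$ induced by $y\mapsto-y$.
\end{proof}

Let $sw$ be the automorphism of $C(X\times P\times P,Y\times P\times P)$ which
exchanges the two copies of $P$ in both the source and the target.

\begin{corollary}\label{c:swap}
If $b\in H^iC(X\wedge P,Y\wedge P)$, then $sw(\sigma(b))=\sigma(b)$ in
$H^iC(X\times P\times P,Y\times P\times P)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:hom}, $b$ is a morphism $M(X)\otimes\bb L\to M(Y)[i]\otimes\bb L$,
and $\sigma(b)$ is $b\otimes\id_{\bb L}$, extended by zero on the other summands.
The exchange of factors commutes with $\delta\otimes\delta$ and induces the symmetry
of $\bb L\otimes\bb L$. By Proposition~\ref{p:swap},
\[
 sw(\sigma(b))=(\id\otimes\varepsilon)\circ(b\otimes\id_{\bb L})\circ(\id\otimes\varepsilon)
 =b\otimes\varepsilon^2=\sigma(b).\qedhere
\]
\end{proof}

\section{The inverse morphism}

The aim of this section is to write $C(X\times P,Y\times P)$ as a filtered colimit
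of complexes $C_\Theta(X,Y)$, indexed by certain non-empty sets
$\Theta\subset\cc M$, and to construct morphisms
\[
 \rho_\theta\colon C_\Theta(X,Y)\to C(X,Y),\qquad\theta\in\Theta .
\]

Let $X,Y\in Sm/S$ be quasi-compact and connected, and let $r$ be the relative
dimension of $Y$ over $S$. For $U\in(X\times P)_\nis$ let $t\colon U\to P$ be the
projection. Each $\theta\in\cc M$ defines a closed immersion
\[
 \gamma_\theta\colon U\times_SY\to U\times_SY\times P,\qquad
 (v,y)\mapsto(v,y,\theta(t(v))).
\]

\begin{definition}\label{d:sheaves}
Let $\cc G_\theta(U)\subset\Cor_S(U,Y\times P)$ consist of those $z$ for which
$\gamma_\theta^{-1}|z|$ is quasi-finite over $X$. For $\Theta\subset\cc M$ put
$\cc G_\Theta=\bigcap_{\theta\in\Theta}\cc G_\theta$.

Let $\cc T(U)$ be the module of cycles of codimension $r+1$ on $U\times_SY$ whose
support is finite over $U$ and quasi-finite over $X$.
\end{definition}

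These conditions are local on $U$ for the \'etale topology, so $\cc G_\Theta$ and
$\cc T$ are sheaves on $(X\times P)_\nis$. We have
$\dim(U\times_SY)=\dim X+r+1$. Hence
\begin{equation}\label{e:codim}
 \text{a closed subset of $U\times_SY$ which is quasi-finite over $X$ has codimension $\geq r+1$.}
\end{equation}
A section $z\in\cc G_\theta(U)$ has codimension $r+1$, so $\gamma_\theta^*z$ is
defined by \eqref{e:codim}. Its support embeds in $|z|$ as a closed subset and is
therefore finite over $U$. We obtain a map of sheaves
\[
 \gamma_\theta^*\colon\cc G_\theta\to\cc T .
\]

The construction is functorial in $X$. Indeed, let $f\colon X'\to X$ be a morphism
of quasi-compact connected smooth $S$-varieties and put $U'=U\times_XX'$. Finiteness
and quasi-finiteness are stable under base change. So, by \eqref{e:codim} for $X'$,
pullback of cycles from $U$ to $U'$ is defined on $\cc T$, and it preserves both
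$\cc T$ and $\cc G_\theta$. By transitivity of pullbacks it is compatible with
composition of morphisms and commutes with $\gamma_\theta^*$.

\begin{definition}
For $z\in\Cor_S(U,Y\times P)$ let
$\Theta(z)=\{\theta\in\cc M\mid z\in\cc G_\theta(U)\}$. Let $\ff F$ be the set of
all finite intersections of the subsets $\Theta(z)$ of $\cc M$, where $X,Y,U$ and $z$
all vary. It is directed by reverse inclusion. For $\Theta\in\ff F$ put
\[
 C_\Theta(X,Y)=\bigl|R\Gamma(X\times\Delta^\bullet\times P,\cc G_\Theta)\bigr|,
\]
where in simplicial degree $n$ the sheaf $\cc G_\Theta$ is formed for the pair
$(X\times\Delta^n,Y)$.
\end{definition}

\begin{lemma}\label{l:colimit}
Every $\Theta\in\ff F$ is non-empty, and
\[
 \colim_{\Theta\in\ff F}H^iC_\Theta(X,Y)=H^iC(X\times P,Y\times P).
\]
\end{lemma}

\begin{proof}
Let $z\in\Cor_S(U,Y\times P)$ and let $u\colon|z|\to P$ be the projection to the
target copy of $P$. The variety $|z|$ is finite over $U$, hence quasi-compact and
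quasi-finite over $X\times P$. The map $\gamma_\theta$ identifies
$\gamma_\theta^{-1}|z|$ with $\{u=\theta\circ t\}\subset|z|$. So the first assertion
is Lemma~\ref{l:generic}.

Since $z\in\cc G_{\Theta(z)}(U)$, the sheaf $\Ltr(Y\times P)$ on
$(X\times\Delta^n\times P)_\nis$ is the filtered union of the $\cc G_\Theta$. By
Lemma~\ref{l:models}, $R\Gamma$ commutes with this union. Geometric realization and
$H^i$ commute with filtered colimits as well.
\end{proof}

\begin{proposition}\label{p:acyclic}
The canonical map $R\Gamma(X,\pi_*\cc T)\to R\Gamma(X\times P,\cc T)$ is a
quasi-isomorphism.
\end{proposition}

\begin{proof}
It suffices to check that $\cc T$ satisfies the hypothesis of Theorem~D. Let
$w\in\cc T(U)$. The support $|w|$ is finite over $U$ and has pure dimension
$\dim X=\dim U-1$. Its reduced image $D\subset U$ is thus a closed subvariety of
pure codimension one. It is quasi-finite over $X$, and $w$ vanishes outside $D$. As
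$U$ is regular, $D$ is a Cartier divisor, so it is Cohen--Macaulay. A quasi-finite
morphism from a Cohen--Macaulay variety to a regular variety of the same pure
dimension is flat. Hence $D$ is flat over $X$.
\end{proof}

Let $V\in X_\nis$ and $w\in(\pi_*\cc T)(V)=\cc T(V\times P)$. The support of $w$ is
finite over $V\times P$, hence proper over $V$. It is also quasi-finite over $V$,
hence finite over $V$. Its components have dimension $\dim V$. Thus
$w\in\Cor_S(V,P\times Y)$. Composition with the projection $P\times Y\to Y$ defines a
map of sheaves on $X_\nis$
\[
 tr\colon\pi_*\cc T\to\Ltr(Y).
\]
It is functorial in $X$, since composition of correspondences is associative.

\begin{definition}
For $\Theta\in\ff F$ and $\theta\in\Theta$ consider the chain of maps
\begin{equation}\label{e:rho}
 R\Gamma(X\times P,\cc G_\Theta)\xrightarrow{\gamma_\theta^*}R\Gamma(X\times P,\cc T)
 \xleftarrow{\ \simeq\ }R\Gamma(X,\pi_*\cc T)\xrightarrow{\ tr\ }R\Gamma(X,\Ltr(Y)).
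\end{equation}
It is functorial in $X$. Replacing $X$ by $X\times\Delta^\bullet$ and realizing, we
get the \emph{inverse morphism} $\rho_\theta\colon C_\Theta(X,Y)\to C(X,Y)$.
\end{definition}

\begin{lemma}\label{l:left}
The map $\sigma$ lifts to maps $\sigma_\Theta\colon C(X,Y)\to C_\Theta(X,Y)$,
compatibly with the transition maps in $\Theta$. For every $\theta\in\Theta$ one has
$\rho_\theta\circ\sigma_\Theta=\id$.
\end{lemma}

\begin{proof}
Let $\theta\in\cc M$ have degree $N$. As a cycle on $P\times P$, $\delta$ is the
diagonal minus $P\times\infty$. Since $N\geq2$, the graph
$(\id,\theta)\colon P\to P\times P$ meets $|\delta|$ in a finite set. The pullback
of the diagonal is the divisor of $\theta(t)-t$ on $\bb A^1$ together with the point
$\infty$, taken once. The pullback of $P\times\infty$ is $N\cdot\infty$. So the
zero-cycle $d_\theta=(\id,\theta)^*\delta$ has degree
\[
 (N+1)-N=1 .
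\]
Let $V\in X_\nis$ and $z\in\Cor_S(V,Y)$. The set
$\gamma_\theta^{-1}|z\boxtimes\delta|$ lies in the product of $|z|$ with a finite
subset of $P$. Hence $z\boxtimes\delta\in\cc G_\theta(V\times P)$ for every
$\theta\in\cc M$, which gives $\sigma_\Theta$. Moreover,
\[
 tr(\gamma_\theta^*(z\boxtimes\delta))=tr(z\boxtimes d_\theta)=\deg(d_\theta)\cdot z=z .
\]
In other words, the composite of the maps of sheaves
\[
 \Ltr(Y)\xrightarrow{-\boxtimes\delta}\pi_*\cc G_\Theta
 \xrightarrow{\gamma_\theta^*}\pi_*\cc T\xrightarrow{tr}\Ltr(Y)
\]
is the identity. The same holds on every $X\times\Delta^n$. As the map
$R\Gamma(X,\pi_*F)\to R\Gamma(X\times P,F)$ is natural in $F$, this composite induces
$\rho_\theta\circ\sigma_\Theta$.
\end{proof}

Now put $X_1=X\times P$ and $Y_1=Y\times P$. We call these copies of $P$
\emph{inner}. The sheaves of Definition~\ref{d:sheaves} for the pair $(X_1,Y_1)$
involve a second, \emph{outer}, pair of copies.

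\begin{lemma}\label{l:linear}
There are maps $\sigma'_\Theta\colon C_\Theta(X,Y)\to C_\Theta(X_1,Y_1)$, compatible
with the transition maps in $\Theta$, such that:
\begin{enumerate}
\item their colimit is
 $sw\circ\sigma\colon C(X\times P,Y\times P)\to C(X\times P\times P,Y\times P\times P)$;
\item $\rho_\theta\circ\sigma'_\Theta=\sigma\circ\rho_\theta$ as maps
 $C_\Theta(X,Y)\to C(X_1,Y_1)$, for every $\theta\in\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\in(X\times P)_\nis$ put $U_1=U\times_XX_1$. Let $-\boxtimes\delta_{in}$ denote
the exterior product with $\delta$ placed in the inner copies of $P$. The support of
$\delta$ is finite over the source copy of $P$. So if a closed set is finite over
$U$, or quasi-finite over $X$, then its product with $|\delta|$ is finite over $U_1$,
or quasi-finite over $X_1$, respectively. The immersion $\gamma_\theta$ for
$(X_1,Y_1)$ is the product of $\gamma_\theta$ for $(X,Y)$ with the identity of the
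inner copies. It follows that $-\boxtimes\delta_{in}$ maps $\cc G_\theta(U)$ to
$\cc G_\theta(U_1)$ and $\cc T(U)$ to $\cc T(U_1)$, and that
\[
 \gamma_\theta^*(z\boxtimes\delta_{in})=\gamma_\theta^*(z)\boxtimes\delta_{in},
 \qquad tr(w\boxtimes\delta_{in})=tr(w)\boxtimes\delta
\]
for sections $z$ of $\cc G_\theta$ and $w$ of $\pi_*\cc T$. We thus have a map from
the chain \eqref{e:rho} for $(X,Y)$ to the chain \eqref{e:rho} for $(X_1,Y_1)$,
functorial in $X$. After realization its first term defines $\sigma'_\Theta$ and its
last term is $\sigma$. This proves (2). Finally, placing $\delta$ in the inner copies
amounts to placing it in the outer copies and then exchanging the two, which is (1).
\end{proof}

\section{Theorem C}\label{s:C}

We treat injectivity and surjectivity separately. In the two lemmas $X,Y\in Sm/S$
are quasi-compact and connected.

\begin{lemma}\label{l:inj}
The map $\sigma\colon H^iC(X,Y)\to H^iC(X\times P,Y\times P)$ is injective.
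\end{lemma}

\begin{proof}
Suppose $\sigma(a)=0$. By Lemma~\ref{l:colimit} there is $\Theta\in\ff F$ with
$\sigma_\Theta(a)=0$, and we may choose $\theta\in\Theta$. Lemma~\ref{l:left} gives
$a=\rho_\theta(\sigma_\Theta(a))=0$.
\end{proof}

\begin{lemma}\label{l:surj}
Every $b\in H^iC(X\wedge P,Y\wedge P)$ lies in the image of $\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:colimit} the class $b$ lifts to some $b'\in H^iC_\Theta(X,Y)$. We may
also regard $b$ as an element of $H^iC(X_1,Y_1)$ and apply Lemma~\ref{l:left} to the
pair $(X_1,Y_1)$. This gives two classes
\[
 \sigma_\Theta(b),\ \sigma'_\Theta(b')\in H^iC_\Theta(X_1,Y_1).
\]
By Lemma~\ref{l:linear}(1) their images in $H^iC(X_1\times P,Y_1\times P)$ are
$\sigma(b)$ and $sw(\sigma(b))$. These images coincide by Corollary~\ref{c:swap}. By
Lemma~\ref{l:colimit} for $(X_1,Y_1)$ we may shrink $\Theta$ within $\ff F$, and
replace $b'$ by its image, so that $\sigma_\Theta(b)=\sigma'_\Theta(b')$. Choose
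$\theta\in\Theta$. Lemmas~\ref{l:left} and~\ref{l:linear}(2) now give
\[
 b=\rho_\theta(\sigma_\Theta(b))=\rho_\theta(\sigma'_\Theta(b'))=\sigma(\rho_\theta(b')).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
Both sides are additive in $X$ and in $Y$, so we may assume that $X$ and $Y$ are
connected. Since $\delta$ is idempotent, $\sigma$ takes values in the summand
$C(X\wedge P,Y\wedge P)$. The resulting map is injective on cohomology by
Lemma~\ref{l:inj} and surjective by Lemma~\ref{l:surj}.
\end{proof}

\appendix

\section{Theorem D}\label{s:D}

The proof of Theorem~D uses only Lemmas~\ref{l:models} and~\ref{l:closure} and the
facts on models collected in Appendix~\ref{s:models}. The idea is to represent a
cohomology class on a special fiber, and then to blow up the model of $X$ until the
support of the class becomes finite.

\begin{proof}[Proof of Theorem D]
The hypothesis on $F$ is preserved when $X$ is replaced by an object of $X_\nis$. So
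it is enough to show that every class $c\in H^i(X\times P,F)$ with $i>0$ vanishes over
a Nisnevich covering of $X$.

\emph{Step 1: passing to a special fiber.} Fix a model $\ff X$ of $X$. By
Lemma~\ref{l:models} the class $c$ comes from $H^i(\ff Q_s,F_{\ff Q})$, where $\ff Q$
is an admissible blow-up of the formal projective line over $\ff X$. In particular,
$\ff Q_s$ is proper over $\ff X_s$. Cohomology of $\ff Q_s$ commutes with filtered
colimits. Hence $c$ comes from $H^i(\ff Q_s,G)$ for a subsheaf $G\subset F_{\ff Q}$
generated by finitely many sections
\[
 w_j\in F(\ff U_{j,\eta}),\qquad j=1,\dots,m,
\]
where the $\ff U_j$ are affine and \'etale over $\ff Q$. Let
$D_j\subset\ff U_{j,\eta}$ be a closed subvariety, flat and quasi-finite over $X$,
outside which $w_j$ vanishes. Its schematic closure in $\ff U_j$ is a model $\ff D_j$
of $D_j$.

\emph{Step 2: making the support finite.} By Lemma~\ref{l:flat} there is an admissible
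blow-up $\ff X'\to\ff X$ such that the strict transforms $\ff D'_j$ are flat over
$\ff X'$, and $E=\coprod_j\ff D'_{j,s}$ is then quasi-finite over $\ff X'_s$. Apply
Lemma~\ref{l:closure} to $T=\ff X'_s$ and to the natural morphism
$E\to\ff Q_s\times_{\ff X_s}\ff X'_s$. By Lemma~\ref{l:principal} there is an
admissible blow-up $\ff X''\to\ff X'$ such that the resulting ideals become locally
principal on $\ff X''_s$. We obtain a closed subscheme
\[
 C\subset\ff Q_s\times_{\ff X_s}\ff X''_s,
\]
finite over $\ff X''_s$, which contains the image of $E\times_{\ff X'_s}\ff X''_s$.

\emph{Step 3: the class is supported on $C$.} Let $\ff Q''$ be the strict transform of
$\ff Q$ over $\ff X''$. It is a model of $X\times P$ dominating $\ff Q$, and $\ff Q''_s$
is closed in $\ff Q_s\times_{\ff X_s}\ff X''_s$. Replace $C$ by $C\cap\ff Q''_s$. The
formal scheme $\ff U''_j=\ff U_j\times_{\ff Q}\ff Q''$ has the same generic fiber as
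$\ff U_j$. Let $G''\subset F_{\ff Q''}$ be the subsheaf generated by the $w_j$, viewed
as sections over the $\ff U''_{j,s}$. The inverse image of $G$ maps into $G''$, so $c$
comes from a class $c''\in H^i(\ff Q''_s,G'')$.

The formal scheme $\ff D'_j\times_{\ff X'}\ff X''$ is flat over $\cc O_K$, so it is a
model of $D_j$ and it maps to $\ff U''_j$. By Step~2 its special fiber lies over $C$.
Therefore the open formal subscheme of $\ff U''_j$ lying over $\ff Q''_s\setminus C$ has
generic fiber disjoint from $D_j$, and $w_j$ vanishes on it. Thus $G''$ is zero on
$\ff Q''_s\setminus C$, and so it is the direct image of a sheaf on $C$.

\emph{Step 4: conclusion.} Direct image along a finite morphism of schemes is exact on
Nisnevich sheaves. This applies to $C\to\ff Q''_s$ and to $C\to\ff X''_s$. Hence the
higher direct images of $G''$ along $\ff Q''_s\to\ff X''_s$ vanish. There is thus a
Nisnevich covering $(\ff V_\alpha\to\ff X'')$ by affine formal schemes such that $c''$
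vanishes on the special fiber of each $\ff Q''\times_{\ff X''}\ff V_\alpha$. The latter
is a model of $\ff V_{\alpha,\eta}\times P$. So $c$ vanishes on every
$\ff V_{\alpha,\eta}\times P$, as required.
\end{proof}

\section{Some facts on formal models}\label{s:models}

Let $\ff D\to\ff X$ be a morphism of models and $\ff X'\to\ff X$ an admissible blow-up.
The \emph{strict transform} of $\ff D$ is the closed formal subscheme of
$\ff D\times_{\ff X}\ff X'$ defined by the ideal of $\cc O_K$-torsion sections. It is
again a model of $\ff D_\eta$.

\begin{lemma}\label{l:flat}
Let $\ff D\to\ff X$ be a morphism of models.
\begin{enumerate}
\item If $\ff D_\eta\to\ff X_\eta$ is flat, then there is an admissible blow-up of
 $\ff X$ over which the strict transform of $\ff D$ is flat.
\item If $\ff D\to\ff X$ is flat and $\ff D_\eta\to\ff X_\eta$ is quasi-finite, then
 $\ff D_s\to\ff X_s$ is quasi-finite.
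\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is the flattening theorem of Bosch and L\"utkebohmert
\cite[Theorems~4.1 and~5.2]{BL2}. For (2), recall that every closed point of the special
fiber of a model is the specialization of a point of the generic fiber. Given a closed
point $x\in\ff X_s$, choose a finite extension $K'/K$ and an $\cc O_{K'}$-point of $\ff X$
through $x$. The base change of $\ff D$ to $\cc O_{K'}$ is flat and has finite generic
fiber. So its special fiber has finitely many closed points. Thus $\ff D_s\to\ff X_s$ has
finite fibers over closed points, which suffices for schemes of finite type over a field.
\end{proof}

\begin{lemma}\label{l:principal}
Given finitely many coherent ideals on $\ff X_s$, there is an admissible blow-up
$\ff X'\to\ff X$ such that they generate locally principal ideals on $\ff X'_s$.
\end{lemma}

\begin{proof}
Fix $\varpi\in K$ with $0<|\varpi|<1$, and let $I$ be one of the ideals. Its preimage in
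$\cc O_{\ff X}/\varpi$ is a filtered union of quasi-coherent ideals of finite type, and one
of these maps onto $I$. So $I$ is the image of a finitely generated open ideal of
$\cc O_{\ff X}$. Blow up the product of the open ideals obtained in this way. Each of them
becomes invertible, and so its image on the special fiber is locally principal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:models}]
Let $\cc C$ be the filtered colimit of the Nisnevich sites of the schemes $\ff Z_s$, taken
with separated objects of finite type and finite coverings. The generic fiber defines a
functor $\cc C\to Z_\nis$ which preserves finite limits and coverings. By continuity of
cohomology for coherent topoi \cite[Expos\'e~VI, \S8.7]{SGA4}, the left hand side in
Lemma~\ref{l:models} is the cohomology of the restriction of $F$ to $\cc C$. Restriction
preserves injectives, because its left adjoint is exact. It remains to see that restriction
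is exact. For this it suffices to show that, if $\ff V\to\ff Z$ is \'etale, then every
Nisnevich covering of $\ff V_\eta$ is refined by a covering in $\cc C$.

Such a covering is refined by a Nisnevich covering of an admissible blow-up $\ff V'$ of
$\ff V$. By Lemma~\ref{l:flat}(1) there is an admissible blow-up $\ff Z'\to\ff Z$ over which
the strict transform $\ff V''$ of $\ff V'$ is flat. The morphism
$\ff V''\to\ff V\times_{\ff Z}\ff Z'$ is proper and is an isomorphism on generic fibers. It
is flat, since its target is \'etale over $\ff Z'$. By Lemma~\ref{l:flat}(2) it is finite.
It is therefore locally free of degree one, that is, an isomorphism. So
$\ff V\times_{\ff Z}\ff Z'$ dominates $\ff V'$, and the given covering of $\ff V'$ pulls back
to a covering in $\cc C$.

The last assertion of the lemma follows from the corresponding properties of Nisnevich
cohomology of noetherian schemes of dimension $\dim Z$.
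\end{proof}

\end{document}
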